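\documentclass[12pt, fleqn]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\begin{center}
{\Large \bf Conditional symmetries and exact solutions of cubic
reaction-diffusion systems for any number of gene frequencies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $Q$-conditional (non-classical) symmetries with a non-zero
coefficient of $\p_t$ are completely classified for two classes of
reaction-diffusion systems with arbitrary diffusivities. The first
consists of all two-component Kolmogorov systems with cubic reaction
terms; exactly six cases occur. This extends a recent classification
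for a gene-frequency system and adds a case that it missed. The
second is the selection model with any number of alleles and
arbitrary genotype fitnesses. Here non-Lie symmetries exist for a
single fitness pattern, and only if any two diffusivities are equal
or in the ratio $1:3$. Non-Lie exact solutions are constructed,
including some in terms of Jacobi elliptic functions.
\end{abstract}

\section{Introduction}\label{sec-1}

Reaction-diffusion (RD) systems with cubic sources describe selection
in a diploid population that spreads in space. Let $u_1,\dots,u_n$,
$\sum u_i=1$, be the frequencies of $n\ge3$ alleles at one locus, and
let $\gamma_{ij}=\gamma_{ji}$ be the genotype fitnesses. At constant
total density the model reads
\begin{equation}\label{gene}
\p_tu_i=d_i\,\p_x^2u_i+\Phi_i,\qquad
\Phi_i=u_i\Big(\sum_{k=1}^n\gamma_{ik}u_k-\sum_{k,l=1}^n\gamma_{kl}u_ku_l\Big),
\end{equation}
where $i=1,\dots,n-1$ and $d_i>0$. For three alleles with equal
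diffusivities it was derived in \cite{bbw}. Unequal diffusivities
were proposed in \cite{cbdm} as an approximate description of unequal
mobility.

Cherniha, Broadbridge, Davydovych and Marquette \cite{cbdm} considered
three alleles with successive dominance, which led them to the system
\begin{equation}\label{src}\begin{array}{l}
u_t=d_1u_{xx}-A_1u^2(1-u)-B_1uv+2B_1u^2v+B_1uv^2,\\
v_t=d_2v_{xx}-B_2v^2(1-v)-B_2uv+2B_2uv^2+A_2u^2v,
\end{array}\end{equation}
with $(A_i,B_i)\ne(0,0)$. Their Theorem 1 states that non-Lie
$Q$-conditional symmetries with a non-zero coefficient of $\p_t$ exist
only if $d_1\neq d_2$, $A_1d_2=A_2d_1$ and $B_1=B_2=0$.

Lie symmetries of two-component RD systems are well understood
\cite{ck1,ck2,nw}. Conditional symmetries \cite{bc,cd-book} are harder
to classify because their determining equations are nonlinear. They
are known for scalar equations \cite{ahb,cm,cs}. For systems,
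Barannyk \cite{bar} found examples with homogeneous cubic sources.
Cherniha and Davydovych treated the Lotka--Volterra system, in one
case under an extra assumption on the operator \cite{cd-lv}. They
also classified the narrower symmetries of the first type for general
two-component systems with $d_1\ne d_2$ \cite{cd-first}.

Here we solve the classification problem for all systems
\begin{equation}\label{kol}\begin{array}{ll}
u_t=d_1(u_{xx}+f_1),\quad & f_1=uP(u,v),\\
v_t=d_2(v_{xx}+f_2), & f_2=vS(u,v),
\end{array}\end{equation}
where $P$ and $S$ are arbitrary polynomials of degree two. This class
has fourteen parameters and contains the six-parameter class
(\ref{src}). We also solve the problem for (\ref{gene}) with
arbitrary $n$, $\gamma_{ij}$ and $d_i$.

Section~\ref{sec-2} states the results. In Section~\ref{sec-3} the
operators are used to construct exact solutions. The proofs are given
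in Section~\ref{sec-4}, and the last section lists what remains open.

\section{Conditional symmetries: main results}\label{sec-2}

Both classes have the form
\begin{equation}\label{gen}
\La U_t=U_{xx}+f(U),\qquad \La={\rm diag}(\la_1,\dots,\la_m),\qquad\la_i=1/d_i,
\end{equation}
with $U=(u_1,\dots,u_m)^{\top}$ and $m\geq2$. A $Q$-conditional
symmetry with a non-zero coefficient of $\p_t$ can be normalised to
\begin{equation}\label{Q}
Q=\p_t+\xi(t,x,U)\p_x+\eta(t,x,U)\cdot\p_U .
\end{equation}
We call it \emph{non-Lie} if it is not a Lie symmetry operator
multiplied by a function. As usual, the coefficients are smooth and
the classification is local, near a generic point.

We write $f^{(k)}$ for the homogeneous part of $f$ of degree $k$ and
$f'$ for the Jacobi matrix. For a matrix $T$ we put
\[ L_Tf=f'(U)\,TU-Tf(U). \]
For a constant $\mu$, the symbol $\zeta(x)$ denotes any non-constant
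solution of
\begin{equation}\label{ric}
\zeta'+\zeta^2=\mu/2 .
\end{equation}
Up to a shift of $x$, it is $1/x$ if $\mu=0$, $k\tanh kx$ or
$k\coth kx$ if $\mu=2k^2$, and $-k\tan kx$ if $\mu=-2k^2$.

\begin{theorem}\label{th-1}
Up to the interchange of $u$ and $v$, a scaling of $v$ and a shift of
$t$, the following list contains all systems (\ref{kol}) that admit a
non-Lie operator (\ref{Q}), and all such operators.
\begin{enumerate}
\item $d_1=d_2=d$ and $f=f^{(3)}(y)+Ny$, where $y=U-U_0$ and the
constant matrix $N$ satisfies $L_Nf^{(3)}=2\mu f^{(3)}$:
\[Q=\p_t-3d\zeta\p_x+d\big(Ny+(3\zeta'-\mu)y\big)\cdot\p_U.\]
\item $d_2=3d_1$, $f_1=y(\kappa_1y^2+\mu)$, $f_2=v(\kappa_2y^2+\nu)$,
where $y=u-u_0$:
\[Q=\p_t-3d_1\zeta\p_x+3d_1\zeta'y\,\p_u+d_2\nu v\,\p_v.\]
\item $d_1\ne d_2$, $f_1=(u-u_0)H(u)$, $f_2=v(H(u)+\nu)$:
\[Q=\p_t+\gamma\p_x+\Big(\alpha e^{\sigma x+d_2(\sigma^2+\nu)t}(u-u_0)+\beta v\Big)\p_v,
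\quad\alpha\ne0.\]
\item $d_1\ne d_2$, $f_1=uH(u+v)$, $f_2=vH(u+v)$:
\begin{equation}\label{new}
Q=\p_t+\frac{d_1u+d_2v}{(d_1-d_2)t}\,(\p_u-\p_v).
\end{equation}
\item $d_1\ne d_2$, $f_1=u(H(u+v)+\mu_1)$, $f_2=v(H(u+v)+\mu_2)$,
$\mu_1\ne\mu_2$:
\[Q=\p_t+\varepsilon u(\p_u-\p_v).\]
\item $d_1\ne d_2$, $f_1=u(\kappa u(u+2v)+\mu_1)$,
$f_2=v(\kappa u(u+2v)+\mu_2)$, $\mu_1\ne\mu_2$:
\[Q=\p_t+\varepsilon\big(u\p_u-(u+v)\p_v\big).\]
\end{enumerate}
Here $H$ is a polynomial of degree two,
$\sigma=\gamma(\la_1-\la_2)/2$ and
$\varepsilon=(\mu_1-\mu_2)/(\la_1-\la_2)$. The other constants are
restricted only by the requirement that the system has the form
(\ref{kol}).
\end{theorem}

\begin{remark}
The main content of Theorem~\ref{th-1} is that the list is complete;
several of the operators have appeared before. Case 1 extends
operators of the scalar cubic equation \cite{ahb,cm} and of
\cite{bar}. Cases 3, 5 and 6 are cubic instances of entries 6 and 1 in
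Table 1 of \cite{cd-first}. Operator (\ref{new}) was found in
\cite{cd-lv} for a Lotka--Volterra system, that is, for linear $H$. We
have not found Case 2 in the literature.
\end{remark}

\begin{corollary}\label{cor}
System (\ref{src}) admits a non-Lie operator (\ref{Q}) if and only if
$d_1\ne d_2$, $A_1d_2=A_2d_1$ and one of the following holds.

(a) $B_1=B_2=0$. The operators are those of Case 3 with $u_0=1$,
$\nu=0$.

(b) $B_1=A_1$ and $B_2=A_2$. The operator is (\ref{new}), up to a
shift of $t$.
\end{corollary}

Theorem 1 of \cite{cbdm} contains only (a), so it is incomplete. Case
(b) is confirmed by direct substitution in Section~\ref{sec-31}.

\begin{theorem}\label{th-2}
Let $n\ge3$ and let the $\gamma_{ik}$ be not all equal. System
(\ref{gene}) admits a non-Lie operator (\ref{Q}) if and only if there
are an allele $j$ and constants $\kappa\ne0$, $d>0$ such that
\begin{equation}\label{fit}
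\gamma_{ij}=\gamma_{jj}+\kappa,\qquad\gamma_{ik}=\gamma_{jj}+3\kappa
\qquad\mbox{for all } i,k\ne j,
\end{equation}
and one of the following holds:

(a) $j=n$ and all $d_i$ equal $d$;

(b) $j<n$, $d_j=d$, and every other $d_i$ equals $d$ or $3d$.

\noindent Put $y_j=u_j-1$ and $y_i=u_i$ for $i\ne j$. Then
$\Phi_i=\kappa(1-y_j^2)y_i$, and the non-Lie operators are exactly
\begin{equation}\label{Qgene}
Q=\p_t-3d\zeta\p_x+3d\zeta'\sum_{d_i=d}y_i\p_{u_i}+\kappa\sum_{d_i=3d}u_i\p_{u_i},
\end{equation}
where the sums run over $i<n$ and $\zeta$ is taken with $\mu=\kappa/d$.
\end{theorem}

\subsection{An example: a partially dominant allele}

Under (\ref{fit}), all alleles other than $j$ are selectively
equivalent. The fitness of a heterozygote carrying $j$ lies one third
of the way from that of $jj$ to that of the non-carriers. Thus $j$ is
partially dominant, and it is advantageous if $\kappa<0$. For $n=3$
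and $j=1$ the system is
\[
u_t=d_1u_{xx}-\kappa u(1-u)(2-u),\qquad v_t=d_2v_{xx}+\kappa uv(2-u).
\]
It has a non-Lie operator exactly when $d_2=d_1$ or $d_2=3d_1$. This
fitness pattern lies outside the successive dominance scheme of
\cite{cbdm}.

\section{Exact solutions}\label{sec-3}

\subsection{Solutions of system (\ref{src})}\label{sec-31}

In case (b) of Corollary~\ref{cor}, system (\ref{src}) is Case 4 with
$H(w)=(A_1/d_1)w(w-1)$. Operator (\ref{new}) gives the ansatz
\[
u=\frac{d_2\big(d_1t\psi(x)-\varphi(x)\big)}{d_1-d_2},\qquad
v=\frac{d_1\big(\varphi(x)-d_2t\psi(x)\big)}{d_1-d_2},
\]
for which $u+v=\varphi$. Each of the two PDEs becomes linear in $t$,
and each splits into the same pair of ODEs
\[
\varphi''+H(\varphi)\varphi+\psi=0,\qquad \psi''+H(\varphi)\psi=0 .
\]
This yields a four-parameter family of local solutions. If
$\psi\not\equiv0$, then $\varphi$ is not constant and $u_t\not\equiv0$,
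so the solution is not invariant under any translation. Translations
are the only Lie symmetries of this system \cite[Section 2]{cbdm}, so
these are non-Lie solutions.

\subsection{Solutions of system (\ref{gene})}

Assume the conditions of Theorem~\ref{th-2} and scale $x$ so that
$d=1$. Let $\omega(t,x)$ satisfy $\omega_t=3\omega_{xx}$ and
$2\omega_{xxx}=\kappa\omega_x$. Operator (\ref{Qgene}) with
$\zeta=\omega_{xx}/\omega_x$ gives the ansatz
\[
y_i=\omega_x\varphi_i(\omega)\quad(d_i=1),\qquad
u_i=e^{\kappa t}\psi_i(\omega)\quad(d_i=3).
\]
If $j=n$, we set $\varphi_n=-\sum_{i<n}\varphi_i$. Substitution gives
\[
\varphi_i''=\kappa\varphi_j^2\varphi_i,\qquad 3\psi_i''=\kappa\varphi_j^2\psi_i .
\]
The equation for $\varphi_j$ is the elliptic-function reduction of the
scalar cubic equation \cite{cm}. All the others are linear.

\emph{Equal diffusivities.} Take $j=n$, $\kappa=-2k^2$, $k>0$, and
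$\omega=ae^{-3k^2t}\sin kx$. The function ${\rm cn}$ with modulus
$1/\sqrt2$ satisfies ${\rm cn}''=-{\rm cn}^3$. Hence, for $i<n$,
\begin{equation}\label{sol1}
u_i=\frac a{\sqrt2}\,e^{-3k^2t}\cos(kx)\,{\rm cn}\,\omega\,
\Big(\alpha_i+\beta_i\int_0^\omega\frac{dz}{{\rm cn}^2z}\Big)
\end{equation}
is a solution whenever $\sum\alpha_i=1$ and $\sum\beta_i=0$. Let
$0<a\le\sqrt2$ and $\alpha_i\ge|\beta_i|\int_0^a{\rm cn}^{-2}z\,dz$.
The first positive zero of ${\rm cn}$ exceeds $\pi/2$, so all $n$
frequencies lie in $[0,1]$ for $t\geq0$ and $|x|\le\pi/(2k)$. At both
ends of this interval $u_n=1$. The solution describes the elimination
of $n-1$ inferior alleles from a habitat whose boundary carries only
the advantageous one.

\emph{Diffusivities $1$ and $3$.} Take $j=1$, $\kappa=2k^2$ and
$\omega=C+e^{3k^2t}\cosh kx$ with $C>0$. Then $\varphi_1=-1/(k\omega)$
is a solution, and we obtain
\begin{equation}\label{sol2}\begin{array}{l}
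u_1=1-\omega_x/(k\omega),\\[1mm]
u_i=\omega_x(\alpha_i\omega^{-1}+\beta_i\omega^2)\quad (i>1,\ d_i=1),\\[1mm]
u_i=e^{2k^2t}(\alpha_i\omega^{r_+}+\beta_i\omega^{r_-})\quad(d_i=3),
\end{array}\end{equation}
where $r_\pm=(3\pm\sqrt{33})/6$ and $\alpha_i,\beta_i$ are arbitrary.

Solutions (\ref{sol1}) and (\ref{sol2}) are non-Lie. To see this,
insert $f=\kappa(1-y_j^2)\La y$ into the Lie determining equations
(\ref{lie}) below, written in the variables $y$. The cubic and
quadratic terms give $\tilde\eta_j=-\xi^1_xy_j$. The third equation
then gives $\xi^1_t=0$, and the linear terms give
$2\kappa\xi^1_x=-\xi^1_{xt}=0$. So $u_j$ is a plane wave in every Lie
reduction. In (\ref{sol1}) and (\ref{sol2}), $u_j$ is non-stationary
but equals $1$ on a line $x={\rm const}$, so it is not a plane wave.

\section{Proofs of Theorems \ref{th-1} and \ref{th-2}}\label{sec-4}

\subsection{Determining equations}

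Operator (\ref{Q}) is a $Q$-conditional symmetry of (\ref{gen}) if its
second prolongation annihilates (\ref{gen}) on the manifold
\cite{cd-book}
\[U_t=\eta-\xi U_x,\qquad U_{xx}=\La(\eta-\xi U_x)-f.\]
This condition is polynomial in $U_x$. We first argue as in
\cite{cd-lv}, where $m=2$. Write $\p_j=\p/\p u_j$. The cubic terms
show that $\xi$ is affine in $U$. For $i\ne j$ the quadratic terms give
\[
\p_j^2\eta_i=0,\qquad 2\p_i\p_j\eta_i=2\p_j\xi_x-(\la_i+\la_j)\xi\,\p_j\xi .
\]
Applying $\p_j$ to the second equation gives $\p_j\xi=0$. The
quadratic terms now say that $\eta$ is affine in $U$. We write
\[
c=\xi_x,\qquad\theta=\xi_t+2\xi c,\qquad \eta=RU+p,\qquad R=T-cI,
\]
where $\xi$, the matrix $T$ and the vector $p$ depend on $t,x$ only.
The terms of degree one and zero in $U_x$ give
\begin{align}
&2T_x+\xi[\La,T]+\theta\La=3c_xI,\label{D1}\\
&f'\eta-(T-3cI)f=\La(\eta_t+2c\eta)-\eta_{xx}+[\La,T]\eta.\label{D2}
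\end{align}
For $f=f^{(3)}+f^{(2)}+MU+f^{(0)}$, equation (\ref{D2}) splits into
\begin{align}
&L_Tf^{(3)}=0,\label{C3}\\
&f^{(3)\prime}p+L_Tf^{(2)}+cf^{(2)}=0,\label{C2}\\
&f^{(2)\prime}p+([M,T]+2cM)U=\big(\La(R_t+2cR)-R_{xx}+[\La,T]R\big)U,\label{C1}\\
&Mp-(T-3cI)f^{(0)}=\La(p_t+2cp)-p_{xx}+[\La,T]p.\label{C0}
\end{align}
We regard (\ref{C1}) as an equation between matrices. These equations
keep their form under a constant shift of $U$.

\begin{lemma}\label{l1}
$Q$ is non-Lie if and only if $[\La,T]\ne0$ or $c_x\neq0$.
\end{lemma}

\noindent{\bf Proof.} By the standard computation \cite{ck1,ck2,nw},
the Lie symmetries of (\ref{gen}) are the operators
$\xi^0(t)\p_t+\xi^1(t,x)\p_x+\tilde\eta\cdot\p_U$ with
$\tilde\eta=\tilde R(t,x)U+\tilde p(t,x)$ and
\begin{equation}\label{lie}\begin{array}{l}
\xi^0_t=2\xi^1_x,\qquad[\La,\tilde R]=0,\qquad2\tilde R_x+\xi^1_t\La=0,\\[1mm]
f'\tilde\eta-(\tilde R-2\xi^1_xI)f=\La\tilde\eta_t-\tilde\eta_{xx}.
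\end{array}\end{equation}
Dividing such an operator by $\xi^0$ gives $[\La,T]=0$ and $c_x=0$.
Conversely, if these two conditions hold, choose $\xi^0(t)\ne0$ with
$\xi^0_t=2c\xi^0$. Then (\ref{D1}) and (\ref{D2}) become (\ref{lie})
for $\xi^0Q$. \hfill$\square$

\begin{lemma}\label{l2}
Let $c_x\ne0$ and put $W_\la=c_{xx}-\la(c_t+2c^2)$.

(a) There is at most one constant $\la$ for which $W_\la$ has the form
$F_1(t)c+F_0(t)$.

(b) Suppose that $\bar\la\theta=3c_x$ and $W_\la=2\mu c+F_0$, where
$\mu,F_0,\la,\bar\la$ are constants and $\la/\bar\la\in\{1,5/3\}$. Then
$\la=\bar\la$, $F_0=0$ and $\xi=-3\zeta/\la$.

(c) If $c_x=k\xi c$ and $\xi_t=l\xi c$ with constant $k,l$, then $l=0$.
\end{lemma}

\noindent{\bf Proof.} (a) Two values of $\la$ would give
$c_t=-2c^2+E_1c+E_0$ and $c_{xx}=G_1c+G_0$, with coefficients
depending on $t$. Cross-differentiation gives
\[4c_x^2=-2G_1c^2-(4G_0+\dot G_1)c+E_1G_0-E_0G_1-\dot G_0.\]
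Differentiate in $x$ and divide by $c_x$ to get
$12G_1c+12G_0+\dot G_1=0$. Hence $G_1=G_0=0$ and $c_x=0$, a
contradiction.

(b) Put $a=3/\bar\la$ and $\rho=a\la\in\{3,5\}$. Eliminating $c_t$ gives
\begin{equation}\label{ode}
c_{xx}=b\xi c_x-\nu c+\nu_0,\qquad (b,\nu,\nu_0)=\frac{(2\la,\,2\mu,\,-F_0)}{\rho-1}.
\end{equation}
Let $D=\p_t+2\xi\p_x-a\p_x^2$. Then $D\xi=0$, and therefore
\[\begin{array}{l}
Dc=-2c^2,\qquad Dc_x=-6cc_x,\qquad Dc_{xx}=-8cc_{xx}-6c_x^2,\\[1mm]
D(\xi c_x)=-6\xi cc_x-2acc_{xx}.\end{array}\]
Apply $D$ to (\ref{ode}) and eliminate $\xi c_x$:
\begin{equation}\label{comp}
3c_x^2+(1-ab)cc_{xx}=2\nu c^2-3\nu_0c .
\end{equation}
Here $ab=3$ for $\rho=3$ and $ab=5/2$ for $\rho=5$. For fixed $t$ write
$c_x^2=Y(c)$, so that $c_{xx}=Y'/2$. Integrating (\ref{comp}) gives
\[
Y=Cc^3+2\nu c^2-\tfrac32\nu_0c\quad(\rho=3),\qquad
Y=Cc^4+\tfrac43\nu c^2-\tfrac43\nu_0c\quad(\rho=5).
\]
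By (\ref{ode}), $b\xi c_x=Z:=Y'/2+\nu c-\nu_0$. Differentiating this in
$x$ gives the polynomial identity $2Y(Z'-bc)=ZY'$.

If $\rho=5$, the coefficient of $c^6$ gives $C=0$. The left side then
has higher degree than the right side, which is impossible. If
$\rho=3$, the constant term gives $\nu_0=0$. Now $b=\la=\bar\la$ and
$\nu=\mu$, and (\ref{ode}), (\ref{comp}) give $3c_x=2\la\xi c$. Hence
$\xi_t=0$ and $c_{xx}=2\la c^2+2\mu c$. Substituting into (\ref{ode})
gives $3\la\xi_x=\la^2\xi^2-\frac92\mu$, which is (\ref{ric}) for
$\zeta=-\la\xi/3$.

(c) The function $c-k\xi^2/2$ does not depend on $x$, and its
$t$-derivative is $lc^2$. \hfill$\square$

\subsection{The case $[\La,T]=0$}

Let $f_i=u_iP_i(U)$ with $\deg P_i=2$ for all $i$. Then
\begin{equation}\label{inj}
f^{(3)\prime}(U)\,p\equiv0\quad\Longrightarrow\quad p=0 .
\end{equation}
Indeed, if $p_i\ne0$, then $f_i^{(3)}$ is constant along $p$ and
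vanishes on $u_i=0$, so it vanishes identically.

\begin{proposition}\label{pr}
Such a system has an operator with $[\La,T]=0$ and $c_x\ne0$ if and
only if the following holds. For some $d$, every $d_i$ equals $d$ or
$3d$, and
\[
f=f^{(3)}(y)+(\La T_0+\mu\Pi)y,\qquad y=U-U_0 .
\]
Here $\Pi$ is the projection onto the coordinates with $d_i=d$, the
forms $P_i^{(2)}$ depend only on these coordinates, $\Pi U_0=U_0$, and
$T_0$ is a constant matrix with $[\La,T_0]=0$ and $L_{T_0}f^{(3)}=0$.
The operators are
\[Q=\p_t-3d\zeta\p_x+(3d\zeta'\Pi y+T_0y)\cdot\p_U.\]
\end{proposition}

\noindent{\bf Proof.} For $\xi=-3d\zeta$ we have $\theta=3dc_x$ and
$c_{xx}=2c^2/d+2\mu c$. With these identities, sufficiency follows by
substituting $T=c(I-\Pi)+T_0$ and $p=0$ into (\ref{D1}) and
(\ref{C3})--(\ref{C0}), written in the variables $y$. We prove
necessity in three steps.

\emph{Step 1: the diffusivities.} By (\ref{D1}),
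$2T_x=3c_xI-\theta\La$, and $L_{T_x}f^{(3)}=0$ by (\ref{C3}). Thus
$(\la_j+\la_k)\theta=6c_x$ for every monomial $u_ju_k$ that occurs in
some $P_i^{(2)}$. All these sums therefore have one value $2\bar\la$,
and
\[
\bar\la\theta=3c_x,\qquad R=-cK+T_0(t),\qquad K=\frac{3}{2\bar\la}\La-\frac12I ,
\]
where $[\La,T_0]=0$ and $L_{T_0}f^{(3)}=0$. By (\ref{C2}) and
(\ref{inj}), $p=cU_0+p_0$, where $U_0$ is constant and $p_0$ is a
linear function of $T_0$. Equation (\ref{C1}) becomes
\begin{equation}\label{mat}
K\,{\rm diag}(W_{\la_1},\dots,W_{\la_m})=c\,(C-2\La T_0)+E,
\end{equation}
where $C$ is a constant matrix and $E$ is linear in $T_0$ and
$\dot T_0$. By Lemma~\ref{l2}(a), all $\la_i$ different from
$\bar\la/3$ have a common value $\la$, and $W_\la=F_1(t)c+F_0(t)$.
Since $\la_j+\la_k=2\bar\la$, such $\la_i$ exist and $\la/\bar\la$ is
$1$ or $5/3$.

\emph{Step 2: the coefficient $\xi$.} Let $\Pi$ project onto the
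coordinates with $\la_i=\la$. Then $K=k\Pi$ with $k\ne0$, and
$L_\Pi f^{(3)}$ equals $2f^{(3)}$ or $f^{(3)}$, respectively. The
coefficient of $c$ in (\ref{mat}) gives $2\La T_0=C-kF_1\Pi$. Since
$L_{\dot T_0}f^{(3)}=0$, the function $F_1$ is a constant $2\mu$. Hence
$T_0$, $p_0$, $E$ and $F_0$ are constant. Lemma~\ref{l2}(b) now gives
$\la=\bar\la=:1/d$ and $\xi=-3d\zeta$. In particular $K=\Pi$, and the
$P_i^{(2)}$ depend only on $\Pi U$.

\emph{Step 3: the source.} The coefficient of $c^2$ in (\ref{C0}) gives
$\La U_0=\la U_0$, that is, $\Pi U_0=U_0$. Pass to $y=U-U_0$. Then $p$
is constant and $T=c(I-\Pi)+T_0$. The coefficient of $c$ in (\ref{C2})
gives $(L_{I-\Pi}+1)f^{(2)}=0$. For $d_i=3d$, the component $f_i$ is
still divisible by $y_i$. So $L_{I-\Pi}$ multiplies each monomial of
$f^{(2)}$ by a non-negative integer, and $f^{(2)}=0$. Then $p=0$ by
(\ref{C2}) and (\ref{inj}), and $f^{(0)}=0$ by (\ref{C0}). Finally, the
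coefficient of $c$ in (\ref{C1}) gives
$2M-[M,\Pi]=2(\La T_0+\mu\Pi)$. The map $M\mapsto2M-[M,\Pi]$ is
invertible and the right side commutes with $\Pi$, so
$M=\La T_0+\mu\Pi$. \hfill$\square$

\medskip

Let $m=2$. If $\Pi=I$, we get Case 1 of Theorem~\ref{th-1} with
$N=T_0/d+\mu I$. If $\Pi={\rm diag}(1,0)$, then $P^{(2)}$ and $S^{(2)}$
are multiples of $u^2$ and $T_0={\rm diag}(0,d_2\nu)$. This is Case 2.

\subsection{The case $[\La,T]\ne0$, $m=2$}

Put $\delta=\la_1-\la_2\ne0$, $\Sigma=\la_1+\la_2$ and
\[
T=\begin{pmatrix}\tau_1&h\\ g&\tau_2\end{pmatrix},\qquad
\begin{array}{l}P=P^{(2)}+a_1u+b_1v+\mu_1,\\ S=S^{(2)}+a_2u+b_2v+\mu_2.\end{array}
\]
After interchanging $u$ and $v$ if necessary, $g\ne0$. Equation
(\ref{D1}) reads
\begin{equation}\label{D1c}
2g_x=\delta\xi g,\qquad 2h_x=-\delta\xi h,\qquad 2\p_x\tau_i=3c_x-\la_i\theta .
\end{equation}

By (\ref{C3}), the form $\Omega=\det(U,f^{(3)})=uv(S^{(2)}-P^{(2)})$
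satisfies $TU\cdot\nabla\Omega=({\rm tr}\,T)\Omega$. If $\Omega\neq0$,
write $\Omega=v^k\Omega_1$ with $k\ge1$ and $v\nmid\Omega_1$. The
identity then forces $v$ to divide $gu+\tau_2v$, which is false. Hence
\[P^{(2)}=S^{(2)}=q=q_{11}u^2+2q_{12}uv+q_{22}v^2\ne0,\]
and (\ref{C3}) becomes $TU\cdot\nabla q=0$:
\begin{equation}\label{so}\begin{array}{l}
q_{11}\tau_1+q_{12}g=0,\qquad q_{12}h+q_{22}\tau_2=0,\\
q_{11}h+q_{12}(\tau_1+\tau_2)+q_{22}g=0.
\end{array}\end{equation}
It follows that $q_{11}\ne0$ and $2\p_x\tau_1=\delta\xi\tau_1$.

The coefficient of $u^2$ in the second component of (\ref{C2}) gives
$q_{11}p_2=(a_1-a_2)g$. The $(2,1)$ entry of (\ref{C1}) is
\begin{equation}\label{e21}
a_2p_2+(\mu_2-\mu_1)g=\la_2(g_t+2cg)-g_{xx}-\delta g(\tau_1-c).
\end{equation}
With (\ref{D1c}) this gives
\[\la_2g_t/g={\rm const}+\tfrac14\delta^2\xi^2-\tfrac12(\la_1+3\la_2)c+\delta\tau_1.\]
Compatibility with $g_x/g=\delta\xi/2$ yields the key relation
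\begin{equation}\label{K}
\la_2\delta\,\xi_t=\delta^2\xi(c+\tau_1)-(\la_1+3\la_2)c_x .
\end{equation}
Up to a scaling of $v$, there are three possibilities for $q$.

\subsubsection*{(I) $q=\kappa u^2$}

Here $\tau_1=h=0$ and $\la_1\theta=3c_x$. The remaining part of
(\ref{C2}) is
\begin{equation}\label{I}\begin{array}{l}
3\kappa p_1+b_1g+a_1c=0,\qquad 2\kappa p_1+(2b_2-b_1)g+a_2c=0,\\
b_1(\tau_2+c)=b_2(\tau_2+c)=0.
\end{array}\end{equation}

Suppose that $c\ne0$. Relation (\ref{K}) becomes
\[(\la_1^2+6\la_1\la_2-3\la_2^2)c_x=\la_1\delta\Sigma\,\xi c.\]
So $c_x=k\xi c$ with a constant $k\ne0$, and $\xi_t=(3k/\la_1-2)\xi c$.
Lemma~\ref{l2}(c) gives $k=2\la_1/3$, that is,
$\la_1^2-12\la_1\la_2+3\la_2^2=0$. Thus $\la_1/\la_2$ is irrational. By
(\ref{D1c}),
\[
2\la_1(\tau_2+c)_x=(5\la_1-3\la_2)c_x\neq0,\qquad
2\la_1(\tau_2-c)_x=(\la_1-3\la_2)c_x\ne0 .
\]
The first relation and (\ref{I}) give $b_1=b_2=0$ and
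$p_1=-a_1c/(3\kappa)$. By the second relation, the diagonal entries of
(\ref{C1}) express both $W_{\la_1}$ and $W_{\la_2}$ in the form
$F_1(t)c+F_0(t)$. This contradicts Lemma~\ref{l2}(a).

Hence $c=0$, so $\theta=0$ and $\xi=\gamma$ is constant. The $(1,2)$
entry of (\ref{C1}) is $b_1p_1=0$, and then (\ref{I}) gives
$b_1=p_1=b_2=0$. The $(1,1)$ entry holds identically. The $(2,2)$ entry
and (\ref{D1c}) show that $\tau_2=\beta$ is constant. Put
$u_0=(a_2-a_1)/\kappa$ and $\nu=\mu_2-\mu_1-a_2u_0$. Then $p_2=-u_0g$,
and (\ref{e21}) reads $\la_2g_t-g_{xx}=\nu g$. Together with
(\ref{D1c}), this gives $g=\alpha\exp(\sigma x+d_2(\sigma^2+\nu)t)$.
Equation (\ref{C0}) reduces to $u_0(\mu_2-\nu)=0$, which says that
$uP=(u-u_0)(S-\nu)$. This is Case 3.

\subsubsection*{(II) $q$ is non-degenerate}

By (\ref{so}),
\[
T=\phi(t,x)J,\qquad J=\begin{pmatrix}q_{12}&q_{22}\\-q_{11}&-q_{12}\end{pmatrix},\qquad\phi\ne0,
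\]
and $J$ is invertible. We first show that $\xi=0$. If $q_{22}\ne0$,
this follows from the first two equations in (\ref{D1c}). If
$q_{22}=0$, then $\tau_1=-\tau_2\ne0$, and (\ref{D1c}) gives
$\theta=-2\xi\tau_1$ and $3c_x=-\Sigma\xi\tau_1$. If $\xi\neq0$, relation
(\ref{K}) becomes $3\delta c=-4\la_1\tau_1$. Its $x$-derivative is
$3c_x=-2\la_1\xi\tau_1$. Hence $\Sigma=2\la_1$, contrary to
$\delta\ne0$.

Thus $\xi=0$ and $\phi=\phi(t)$. By (\ref{C2}) and (\ref{inj}), $p/\phi$
is constant. So $\eta=\phi Jy$, where $y=U-U_0$ for some constant
$U_0=(u_0,v_0)^\top$. In the variables $y$, equations (\ref{C2}) and
(\ref{C0}) read $L_Jf^{(2)}=0$ and $Jf^{(0)}=0$. The eigenvalues of $J$
are $\pm s\ne0$, possibly imaginary. Those of $L_J$ on quadratic vector
fields are $\pm s$ and $\pm3s$. Therefore $f=q(y)y+Ny$, and (\ref{C1})
becomes
\[\phi[N,J]=\dot\phi\La J+\phi^2[\La,J]J.\]
Multiplying by $J^{-1}$ and taking the trace gives $\dot\phi=0$. Then
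$N-\phi\La J$ commutes with $J$, so $N=\phi\La J+\mu I+\nu J$ for some
constants $\mu,\nu$.

Since $f_2$ vanishes at $v=0$ and $q_{11}\ne0$, we have $v_0=0$ and
$N_{21}=0$. Hence $\nu=-\phi\la_2$ and $N_{12}=\phi\delta q_{22}$. Since
$f_1$ vanishes at $u=0$, we have $u_0q_{22}=0$ and
$N_{12}+2q_{12}u_0^2=0$. These relations force $q_{22}=0$ and then
$u_0=0$. So $N$ is diagonal and $\mu_1-\mu_2=\phi\delta q_{12}$.
Scaling $v$ so that $q_{12}=q_{11}$ gives Case 6.

\subsubsection*{(III) $q=\kappa(u+v)^2$}

By (\ref{so}),
$T=\left(\begin{smallmatrix}\alpha&\beta\\-\alpha&-\beta\end{smallmatrix}\right)$
for functions $\alpha\ne0$ and $\beta$. Equations (\ref{D1c}) become
\[
2\alpha_x=\delta\xi\alpha,\quad2\beta_x=-\delta\xi\beta,\quad
\theta=\xi(\beta-\alpha),\quad3c_x=\xi(\la_1\beta-\la_2\alpha).
\]
Suppose that $\xi\ne0$. Then (\ref{K}) gives
\begin{equation}\label{III}
3\delta\Sigma c=-(3\la_1^2-2\la_1\la_2+3\la_2^2)\alpha+(\la_1^2+6\la_1\la_2-3\la_2^2)\beta .
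\end{equation}
Differentiating in $x$ yields
\[(3\la_1-\la_2)\big(\delta\alpha+(\la_1+3\la_2)\beta\big)=0.\]
If the second factor vanished, it and its $x$-derivative would give
$\alpha=0$. So $\la_2=3\la_1$. If $\beta\ne0$, the same argument with
$u$ and $v$ interchanged gives $\la_1=3\la_2$, which is impossible. So
$\beta=0$, and (\ref{III}) gives $c=\alpha$. Then $c_x=-\la_1\xi c\ne0$
and $\xi_t=-3\xi c$, contrary to Lemma~\ref{l2}(c).

Hence $\xi=0$, and $\alpha,\beta$ depend only on $t$. Put $a=a_1-a_2$,
$b=b_1-b_2$, $r=a_1-b_1$ and $\Delta=\mu_1-\mu_2$. Equation (\ref{C2})
consists of $\kappa p_1=-b\beta$, $\kappa p_2=-a\alpha$ and
\[\begin{array}{ll}
(r-2a)\alpha=3b\beta,& 2a\alpha=(r+a-4b)\beta,\\
(r-5a+2b)\alpha=2b\beta,\qquad&3a\alpha=(r-a-b)\beta .
\end{array}\]
Subtracting within each column gives $(3a-2b)\alpha-b\beta=0$ and
$a\alpha+(2a-3b)\beta=0$. The determinant of this pair is $6(a-b)^2$, so
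$a=b$ and $a(\alpha-\beta)=0$.

If $a\ne0$, then $\alpha=\beta$, $r=5a$ and $p_1=p_2\ne0$. The matrix on
the right of (\ref{C1}) then has two equal columns. The same property on
the left gives $2a_1p_1=\Delta\alpha=2b_2p_1$. This is impossible,
because $a_1-b_2=r+b=6a$.

So $a=b=r=0$ and $p=0$. Thus $P-\mu_1=S-\mu_2$ is a polynomial in
$u+v$. Equation (\ref{C0}) holds, and (\ref{C1}) becomes
\[
\la_1\dot\alpha=\la_2\dot\beta=\delta\alpha\beta,\qquad
\la_1\dot\beta=\beta(\delta\beta+\Delta),\qquad
\la_2\dot\alpha=\alpha(\delta\alpha-\Delta).
\]
If $\beta=0$, then $\alpha=\Delta/\delta$, which is Case 5. If
$\beta\neq0$, eliminating the derivatives gives $\Delta=0$ and
$\la_1\alpha=\la_2\beta$. So $(\alpha,\beta)=\phi\,(d_1,d_2)$ with
$\dot\phi=(d_2-d_1)\phi^2$, which is Case 4.

In each of Cases 3--6 all the determining equations have been solved,
and the operators are non-Lie by Lemma~\ref{l1}. Theorem~\ref{th-1} is
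proved. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

In Cases 1 and 2, $f$ is odd about some point, so $f$ and its second
derivatives vanish there. This cannot happen for (\ref{src}). If
$B_1=0$, then $f_1$ is a non-zero multiple of $u^2(1-u)$, which is not
odd about any point. If $B_1\ne0$, then $\p_v^2f_1$ and $\p_u\p_vf_1$
vanish together only at $(0,1/2)$. At that point $d_2f_2=-B_2/8$ and
$d_2\p_u^2f_2=A_2$, and these are not both zero.

Cases 3--6 require $d_1\neq d_2$ and $P^{(2)}=S^{(2)}$. The latter
means $A_1d_2=A_2d_1$ and $B_1d_2=B_2d_1$. Cases 5 and 6 are excluded
because $P(0,0)=S(0,0)$. In Cases 3 and 4 the form
$A_1u^2+2B_1uv+B_1v^2$ is degenerate, so $B_1=0$ or $B_1=A_1$. These
two possibilities give (a) and (b). \hfill$\square$

\subsection{Proof of Theorem \ref{th-2}}

Now $m=n-1$ and $f=\La\Phi$. Fix an allele $j$ and use the $u_i$ with
$i\ne j$ as coordinates. Then
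\begin{equation}\label{Phi}
\Phi_i=u_i\Big(a_i+\sum_{k\ne j}(b_{ik}-a_k)u_k-q\Big),\qquad q=\sum_{k,l\ne j}b_{kl}u_ku_l,
\end{equation}
where $a_i=\gamma_{ij}-\gamma_{jj}$ and
$b_{ik}=\gamma_{ik}-\gamma_{ij}-\gamma_{kj}+\gamma_{jj}$. We start with
$j=n$.

\emph{Non-additive fitnesses: $q\ne0$.} Equation (\ref{C3}) reads
\[(TU\cdot\nabla q)\La U+q[\La,T]U=0.\]
The components of $\La U$ have no common factor, so
$TU\cdot\nabla q=kq$ for a scalar $k(t,x)$, and $[\La,T]=-k\La$. The
diagonal of a commutator with $\La$ is zero, so $k=0$ and $[\La,T]=0$.
By Lemma~\ref{l1}, the non-Lie operators are those of
Proposition~\ref{pr}.

In particular $\Phi_1,\dots,\Phi_{n-1}$, and hence
$\Phi_n=-\sum_{i<n}\Phi_i$, are odd about a point with frequencies
$e_1,\dots,e_n$, $\sum e_i=1$. Put $y_i=u_i-e_i$. The linear part of
$\Phi$ at this point is $G=T_0+\mu d\,\Pi$, so
\begin{equation}\label{G}
Gy\cdot\nabla q=2\mu d\,q .
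\end{equation}
If $e_i\ne0$, then $\Phi_i$ vanishes on both hyperplanes $y_i=\pm e_i$.
Its cubic part is $-y_iq(y)$, so
\[\Phi_i=-(y_i^2-e_i^2)\,q(y)/y_i,\]
and $y_i$ divides $q$. Since $n\ge3$, no two of the forms
$y_1,\dots,y_n$ are proportional. Hence at most two $e_i$ are non-zero.

If $e_ie_k\ne0$ with $i\ne k$, then $q=\kappa y_iy_k$ with $\kappa\ne0$.
The left side of (\ref{G}) equals $\kappa^2(e_i^2y_k^2+e_k^2y_i^2)$,
which is not a multiple of $q$. So $e_j=1$ for one allele $j$, and the
other $e_i$ vanish.

Use (\ref{Phi}) with this $j$. Oddness means $b_{ik}=a_k$ for all
$i,k\neq j$. By symmetry, all $a_k$ and $b_{ik}$ equal one constant
$\kappa\ne0$. This is (\ref{fit}), and it gives
$\Phi=\kappa(1-y_j^2)y$ and $q=\kappa y_j^2$. The form $q$ depends only
on $\Pi y$ exactly when (a) or (b) holds. Finally, $G=\kappa I$ and
(\ref{G}) give $\mu=\kappa/d$ and $T_0=\kappa(I-\Pi)$. These data
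satisfy all the conditions of Proposition~\ref{pr}, and the operator is
(\ref{Qgene}).

\emph{Additive fitnesses: $q=0$.} Here $\Phi_i=u_i(a_i-w)$ with
$w=a\cdot U$ and $a\neq0$. The divisibility argument above, applied to
(\ref{C2}), gives $[\La,T]=0$ and $a^\top T=-ca^\top$. Suppose that
$c_x\neq0$. By (\ref{D1}), $\la_i\theta=5c_x$ whenever $a_i\ne0$, so
these $\la_i$ have a common value $\la$.

Put $b=(a_1^2,\dots,a_m^2)^\top$. Then (\ref{D1}) also gives
$b^\top T_x=-c_xb^\top$. Multiplying (\ref{C1}) by $a^\top$ shows that
$b^\top(T+3cI)$ is proportional to $a^\top$. So is its $x$-derivative
$2c_xb^\top$, and therefore $b=\alpha a$ with $\alpha\ne0$. Thus $w$
satisfies the Fisher equation
\[w_t=\la^{-1}w_{xx}+w(\alpha-w).\]
Equations (\ref{D1}) and (\ref{D2}), multiplied by $a^\top$, say that
$\p_t+\xi\p_x+(a\cdot p-2cw)\p_w$ is a $Q$-conditional symmetry of this
equation. The only such operators with unit coefficient of $\p_t$ are
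$\p_t+\gamma\p_x$ with constant $\gamma$ (see \cite{cs} and
\cite[Section 3]{cd-lv}). This contradicts $c_x\ne0$. By
Lemma~\ref{l1} there is no non-Lie operator in this case, and
Theorem~\ref{th-2} is proved. \hfill$\square$

\section{Conclusion}

We have classified the $Q$-conditional symmetries with a non-zero
coefficient of $\p_t$ for all two-component cubic Kolmogorov systems,
and for the selection model with any number of alleles. For system
(\ref{src}), the list in \cite{cbdm} must be supplemented by operator
(\ref{new}). For the selection model, non-Lie symmetry singles out one
degree of dominance and the diffusivity ratios $1$ and $3$. It then
gives explicit solutions for every number of alleles, including
solutions of a boundary value problem with all frequencies in $[0,1]$.

Operators with zero coefficient of $\p_t$ (the no-go case) and models
with variable total density have not been considered. For general cubic
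Kolmogorov systems with three or more components,
Proposition~\ref{pr} settles the case $[\La,T]=0$. Operators that mix
components with different diffusivities remain to be classified there.

\end{document}
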